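\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Fq}{\mathbb F_q}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\Frob}{\operatorname{Frob}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The failure of square-root cancellation]{The failure of square-root cancellation for divisor sums and moments of L-functions over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sawin showed that wild Kloosterman sums obstruct square-root cancellation in twisted $2k$th moments of Dirichlet $L$-functions over $\Fq(t)$ when $k$ is at least the characteristic $p$, and predicted that there is no obstruction when $k<p$. We disprove this prediction: square-root cancellation fails for the twisted eighth moment over every finite field. By the same method, the function field analogue of the conjectured exponent $(k-1)/2k$ in the Piltz divisor problem is false, over every finite field, for almost all $k$ prime to $p$. The exponent $3/8$ in the Rankin--Selberg problem fails when $p\equiv 3 \bmod 4$. For $k\geq p$ we also show that the error term conjectured by Conrey, Farmer, Keating, Rubinstein, and Snaith is false for shifted moments with no twist, and that no power saving holds for all $k$.
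\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}

The results of this paper are lower bounds for error terms. They concern three kinds of sums: sums over short intervals, moments of $L$-functions, and exponential sums. The work is done with exponential sums, and the functional equations of twists by Witt vector Dirichlet characters carry it over to the other two. A discussion of the method and of earlier work follows the statements.

Let $\Fq$ be a finite field of characteristic $p$. It is fixed throughout, and it may be as small as $\mathbb F_2$. Put $t=x^{-1}$, let $U=1+t\Fq[[t]]$, and let $W_d$ be the reduction of $U$ modulo $t^{d+1}$. As $U$ is an abelian pro-$p$ group, $F^\gamma$ makes sense for $F\in U$ and $\gamma\in\mathbb Z_p$. We write $[t^i]F$ or $F_i$ for the coefficient of $t^i$ in $F$. For monic $f\in\Fq[x]$ let $f^*=t^{\deg f}f(t^{-1})$. This identifies the monic polynomials of degree $b$ with
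\[\cP_b=\{F\in\Fq[t] : F(0)=1,\ \deg F\leq b\}.\]
The letter $P$ always denotes a power $p^r$ with $r\geq1$. Implied constants may depend on the fixed data, such as $q$, $k$, $P$, and $\rho$, but not on the degrees $b$, $d$, $n$.

For $n\geq d$ and $A\in W_d$, the monic $f$ of degree $n$ with $f^*\equiv A \bmod t^{d+1}$ form a short interval $I_n(A)$. It contains $H=q^{n-d}$ polynomials, each of norm $X=q^n$. For a function $\lambda$ on monic polynomials, let
\[\Delta_\lambda(n,d)=\max_{A\in W_d}\Bigl|\sum_{f\in I_n(A)}\lambda(f)-q^{-d}\sum_{\deg f=n}\lambda(f)\Bigr|.\]
When $\lambda$ is the $k$-fold divisor function $d_k$, or more generally the coefficient sequence of an $L$-function of degree $k$, the conjectures over $\mathbb Z$ suggest the bounds
\begin{align}
\Delta_\lambda(n,d)&\ll_\varepsilon H^{1/2}X^{\varepsilon},\label{sqrt}\\
\Delta_\lambda(n,d)&\ll_\varepsilon X^{\frac{k-1}{2k}+\varepsilon}.\label{piltz}
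\end{align}
The first is square-root cancellation, conjectured for $d_2$ by Jutila \cite{jutila}. The second is the classical conjecture in the Piltz divisor problem \cite[Chapter XII]{titchmarsh}.

Fix a prime $\ell\neq p$ and an embedding $\overline{\mathbb Q}_\ell\to\mathbb C$. Let $\rho$ be a finitely ramified $\ell$-adic Galois representation of $\Fq(x)$, pure of weight zero and unramified at $\infty$. Let $\sum_f\lambda_\rho(f)q^{-s\deg f}$ be its $L$-function with the factor at $\infty$ omitted. We call $\rho$ \emph{positive} if all $\lambda_\rho(f)\geq0$ and this series has a pole at $s=1$. The trivial representation of rank $k$ is positive, and gives $d_k$. So are the representations that give Dedekind zeta functions and Rankin--Selberg $L$-functions $L(\pi\times\tilde\pi,s)$, when they are unramified at $\infty$ \cite{lafforgue,hr}.

For short intervals, the result is the following.

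\begin{theorem}\label{main-intervals}
Let $\rho$ be positive of rank $k\geq3$. Let $P$ be a power of $p$, let $e\geq1$ be an integer with $ke\equiv1\bmod P$, and put $\tau=e/(P-1)$.
\begin{enumerate}
\item If $\tau<\frac12$, there are infinitely many $(n,d)$ with $H\gg X^{1/2}$ and
\[\Delta_{\lambda_\rho}(n,d)\gg H^{\frac12+\eta_1},\qquad \eta_1=\frac{\frac12-\tau}{(k-1)P\tau-1}>0.\]
\item If $\tau<\frac{k-1}{2k}$, there are infinitely many $(n,d)$ with
\[\Delta_{\lambda_\rho}(n,d)\gg X^{\frac{k-1}{2k}+\eta_2},\qquad \eta_2=\frac{\frac{k-1}{2k}-\tau}{kP\tau-1}>0.\]
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor-intervals}
The following hold for $d_k$, and for $\lambda_\rho$ whenever $\rho$ is positive of rank $k$.
\begin{enumerate}
\item If $k=3$ and $p\equiv2\bmod3$, then \eqref{sqrt} is false.
\item If $k\geq4$ and $-1$ is a power of $p$ modulo $k$, then \eqref{sqrt} and \eqref{piltz} are false.
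\item For every $q$, both are false for all $k$ prime to $p$ outside a set of density zero.
\end{enumerate}
\end{cor}

For example, in characteristic $11$ the error for $d_3$ reaches $H^{1/2+1/78}$. In characteristic $7$ the errors for $d_4$ and in the Rankin--Selberg problem for $GL_2$ reach $X^{3/8+1/200}$.

We turn to moments. Let $\cF_d^+$ and $\cF_d^-$ be the sets of primitive even and primitive odd characters of $(\Fq[t]/t^{d+1})^\times$. Thus $\cF_d^+$ consists of the primitive characters of $W_d$, the Witt vector characters of \cite{katz,twists}. For $\Lambda\in\cF_d^+$ and $\chi\in\cF_d^-$ the normalized $L$-functions are
\[\cL(\Lambda,z)=\sum_{f\in\Fq[x]\text{ monic}}\Lambda(f^*)(z/\sqrt q)^{\deg f},\qquad \cL(\chi,z)=\sum_{G\in\Fq[t]\text{ monic}}\chi(G)(z/\sqrt q)^{\deg G}.\]
They are polynomials of degree $N=d-1$ and $N=d$ respectively, and the critical line is $|z|=1$. For a unit $a$ modulo $t^{d+1}$ and $z\in U(1)^{2k}$, the twisted shifted moment is
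\[M^\pm_a(z)=\frac1{|\cF_d^\pm|}\sum_{\chi\in\cF_d^\pm}\chi(a)\prod_{i=1}^k\cL(\chi,z_i)\,\overline{\cL(\chi,z_{k+i})}.\]
For a function $G$ on $U(1)^{2k}$, let $\|G\|$ be the supremum of $|G|$, and let $G^{[m]}(z)=\int_{U(1)}G(\theta z)\theta^{-m}d\theta$ be its homogeneous part of degree $m$.

\begin{theorem}\label{main-twisted}
Assume that $k\geq4$, or that $k=3$ and $p\not\equiv1\bmod3$. There is $\eta>0$, depending only on $p$, such that for infinitely many $d$ there are a unit $a$ and an integer $m\geq2N$ with
\[\bigl\|(M_a^+)^{[m]}\bigr\|\gg q^{-(\frac12-\eta)d}.\]
If in addition $p\geq7$, the same holds for $M_a^-$.
\end{theorem}

The condition $m\geq 2N$ is what makes this a bound for an error term. In the odd family, the recipe of \cite{cfkrs,ak} attaches to a fraction $g/h\equiv a$ a main term that is homogeneous of degree $\deg h-\deg g$. Sawin \cite{wild} adds up such terms over fractions of height less than the modulus, and cautiously predicts that for $k<p$ the remaining error has square-root size, uniformly in $a$. These terms contribute nothing in degrees $m\geq2N$. So Theorem \ref{main-twisted} disproves the prediction for every $p\geq7$.

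When $k\geq p$ no twist is needed. The recipe's prediction for $M_1^+$, written down in \cite[Theorem 1.4]{moments}, is in our variables
\[R(z)=\prod_{i>k}z_i^{-N}\sum_{\substack{S\subseteq\{1,\dots,2k\}\\|S|=k}}Z_S(z)\prod_{i\notin S}z_i^N.\]
Here $Z_S$ is the meromorphic continuation of the sum of
\[\prod_{i\in S}(z_i/\sqrt q)^{\deg f_i}\prod_{i\notin S}(z_i\sqrt q)^{-\deg f_i}\]
over monic $f_1,\dots,f_{2k}\in\Fq[x]$ with $\prod_{i\in S}f_i^*=\prod_{i\notin S}f_i^*$. It is finite at points of $U(1)^{2k}$ with distinct coordinates, and we take the supremum below over these points.

\begin{theorem}\label{main-untwisted}
Let $P\leq k$ be a power of $p$. For all sufficiently large odd $d$ divisible by neither $P$ nor $P+1$,
\[\|M_1^+-R\|\gg d^{-k(2k-1)}\,q^{-\frac d{P+1}}.\]
The implied constant and the threshold for $d$ depend only on $k$.
\end{theorem}

The conjecture of \cite{cfkrs} gives an error $O(q^{-(1/2-\varepsilon)d})$. Taken uniformly in imaginary shifts, it is therefore false over every finite field, and in characteristic two it is false for the fourth moment. Moreover no single $\delta>0$ can give an error $O_k(q^{-\delta d})$ for all $k$.

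Finally we state the result on exponential sums. Let $\psi$ be a nontrivial additive character of $\Fq$.

\begin{theorem}\label{main-sums}
Let $\gamma\in\mathbb Z_p$ and $b\geq1$. Let $e\geq1$ be an integer with $e\equiv\gamma\bmod P$, and put $\tau=e/(P-1)$.
\begin{enumerate}
\item Let $w:\cP_b\to\mathbb R_{\geq0}$. There is an integer $d$ with $eb+1\leq d\leq P\tau b+2$ such that for each $c\in\Fq^\times$, some $\alpha\in U$ satisfies
\[\Bigl|\sum_{F\in\cP_b}w(F)\,\psi\bigl(c[t^d]\alpha F^\gamma\bigr)\Bigr|\geq\tfrac12\,q^{-\lceil\tau b\rceil}\sum_{F\in\cP_b}w(F).\]
\item Suppose that $P=p$, $e\leq p-2$, and $p\nmid b$, and put $d=(e+1)b$. There are $c\in\Fq^\times$, $\alpha\in U$, and a nontrivial character $\xi$ of $\Fq^\times$, extended by $\xi(0)=0$, with
\[\Bigl|\sum_{F\in\cP_b}\xi(F_b)\,\psi\bigl(c[t^d]\alpha F^\gamma\bigr)\Bigr|\gg q^{b-d/p}.\]
\end{enumerate}
\end{theorem}

These are the analogues of the sums $\sum_n\exp(2\pi i\alpha n^\gamma)$ in the exponent pair conjecture. For $\gamma=-1/j$ with $p\nmid j$ one can take $\tau=1/j$. A sum of $q^b$ terms, with $d=O(b)$, then has size $\gg q^{(1-1/j)b}$.

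The proof of Theorem \ref{main-sums} rests on the fact that $F^\gamma$ is the polynomial $F^e$ times a $P$th power. We take $\alpha=u\beta^P$ and average over $\beta$. This removes all oscillation, and leaves the count of those $F$ for which one coefficient in every $P$ of $uF^e$ vanishes. The conditions have degree $e$ in $F$, so their solutions are hard to count over a small field. But they are linear in $u$, and the pigeonhole principle finds a $u$ for which there are many solutions.

The equidistribution of the $L$-functions of $\cF_d^+$ as $q\to\infty$ is due to Katz \cite{katz}. Sawin \cite{twists} extended it to twists of an arbitrary Galois representation, leaving aside the distribution of the root numbers. All our lower bounds come from the root numbers: either from their powers, or from the correlation of their powers with coefficients of the $L$-function. A correlation of the second kind is also behind the secondary term along cosets over $\mathbb Q$ discussed by Young \cite{young}.

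The closest earlier work is \cite{wild}. It proves that square-root cancellation fails for a restricted $k$-fold divisor function when $p\mid k$, and for the $2k$th moment with a suitable twist when $k\geq p$. The exponent $1/(P+1)$ first appears there, and so does the strategy of deducing such statements from large hyper-Kloosterman sums. Theorem \ref{main-untwisted} sharpens that work by removing the twist. Theorems \ref{main-intervals} and \ref{main-twisted} have a different cause, apart from the case $p=3$ of the latter. The hyper-Kloosterman sums in their proofs have exactly square-root size, and it is their sums over intervals that are large. The idea of varying a polynomial by $p$th powers is familiar from Sawin and Shusterman \cite{ss}, who use it to prove cancellation.

In the other direction, \cite[Theorem 1.1]{intervals} gives $\Delta_{d_k}(n,d)\leq q\,C_k^nH^{\frac12+\frac1{2p}}$ with $C_k$ independent of $q$. For $p\equiv-1\bmod k$ and $P=p$, Theorem \ref{main-intervals} gives $\eta_1\sim\frac{k-2}{k-1}\cdot\frac1{2p}$ as $p\to\infty$. So for each fixed $k\geq3$, the loss $\frac1{2p}$ is asymptotically sharp along these primes up to the factor $\frac{k-2}{k-1}$. Also, letting $q\to\infty$ in Theorem \ref{main-untwisted} and comparing with \cite[Theorem 1.4]{moments} shows that, for $d$ as in our theorem, the cohomological Hypothesis $\operatorname H(d,k,k,w)$ of that paper fails for $w<d-2d/(P+1)$.

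Our results leave the conjectured main terms intact, and we make no claim over $\mathbb Z$. The method does not reach $d_2$ or the primes, the twisted sixth moment when $p\equiv1\bmod3$, or untwisted moments with $k<p$. Our bounds for moments are for the supremum over shifts, and we do not prove them at the single point $z=(1,\dots,1)$.

\section{Preliminaries}

\subsection{Root numbers}

For a character $\Lambda$ of $W_d$, define $c(\Lambda)\in\Fq$ by $\Lambda(1+yt^d)=\psi(-c(\Lambda)y)$. Then $\Lambda$ is primitive exactly when $c(\Lambda)\neq0$. For $c\neq0$, let $\E_c$ denote the average over the $q^{d-1}$ characters with $c(\Lambda)=c$.

For $\chi$ in either family, write $\cL(\chi,z)=\sum_nL_n(\chi)z^n$ and $\epsilon(\chi)=L_N(\chi)$. By the Riemann hypothesis the zeros lie on the unit circle, so
\begin{equation}\label{fe}
|\epsilon(\chi)|=1,\qquad L_{N-b}(\chi)=\epsilon(\chi)\overline{L_b(\chi)}.
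\end{equation}
In the even family we have
\begin{equation}\label{even-coeff}
L_b(\Lambda)=q^{-b/2}\sum_{F\in\cP_b}\Lambda(F).
\end{equation}

The next lemma is the standard stationary phase evaluation of hyper-Kloosterman sums (compare \cite{df,wild}).

\begin{lemma}\label{stationary}
Let $j\geq1$ be prime to $p$ and let $c\neq0$. There is $\omega\in U(1)$, equal to $1$ if $d$ is odd, such that for all $y\in W_d$,
\[\E_c\,\epsilon(\Lambda)^j\,\overline{\Lambda(y)}=\omega\,q^{-\frac{d-1}2}\,\psi\bigl(cj[t^d]y^{1/j}\bigr).\]
\end{lemma}

\begin{proof}
Each $z\in W_d$ is uniquely $F(1+st^d)$ with $F\in\cP_{d-1}$, and then $s=[t^d]z$. So $\sum_{z\in W_d}\Lambda(z)\psi(c[t^d]z)$ equals $q^{(d+1)/2}\epsilon(\Lambda)$ if $c(\Lambda)=c$, and vanishes otherwise. Raise this to the $j$th power, multiply by $\overline{\Lambda(y)}$, and sum over all $\Lambda$. With $r=y^{1/j}$, the average in the lemma is $q^{1-j(d+1)/2}K$, where
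\[K=\sum_{\substack{z_1,\dots,z_j\in W_d\\z_1\cdots z_j=1}}\psi\Bigl(c[t^d]\,r\sum_iz_i\Bigr).\]
We must show that $K=\omega q^{(j-1)(d+1)/2}\psi(cj[t^d]r)$.

Put $m=\lceil d/2\rceil$ and $m'=d+1-m$, so that $2m'>d$. For $v_1,\dots,v_{j-1}\in\Fq[t]/t^m$, multiply $z_i$ by $1+t^{m'}v_i$ for $i<j$, and multiply $z_j$ by $1-t^{m'}\sum_iv_i$. This preserves the product of the $z_i$. It multiplies the summand by $\psi(c\sum_{i<j}[t^{m-1}]r(z_i-z_j)v_i)$. Averaging over the $v_i$ removes every term except those in which the $z_i$ are all congruent modulo $t^m$. As $p\nmid j$, these are the terms with all $z_i\equiv1\bmod t^m$.

If $d$ is odd then $2m=d+1$, so for these terms the equation $\prod z_i=1$ says that $\sum z_i=j$. There are $q^{(j-1)m}$ of them, and the claim follows with $\omega=1$.

If $d=2m$, put $s_i=[t^m]z_i$ and $Q(s)=\sum_{i<i'}s_is_{i'}$. The equation becomes $\sum z_i=j-Q(s)t^d$. The vector $s$ runs over the hyperplane $\sum s_i=0$, taking each value $q^{(j-1)m}$ times. Hence
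\[K=q^{(j-1)m}\psi(cj[t^d]r)\sum_s\psi(-cQ(s)).\]
On this hyperplane, $Q(s+s')-Q(s)-Q(s')=-\sum s_is_i'$, which is nondegenerate because $p\nmid j$. So the last sum has absolute value $q^{(j-1)/2}$, in every characteristic.
\end{proof}

An odd character has the form $\chi(G)=\xi(G(0))\Lambda(G/G(0))$, with $\xi$ a nontrivial character of $\Fq^\times$. It is primitive exactly when $\Lambda$ is.

\begin{lemma}\label{odd}
For $\chi=(\xi,\Lambda)\in\cF_d^-$ and $b\geq1$ we have $L_b(\chi)=q^{-b/2}\sum_{F\in\cP_b}\overline{\xi(F_b)}\Lambda(F)$. The ratio $\epsilon(\chi)/\epsilon(\Lambda)$ depends only on $\xi$ and $c(\Lambda)$.
\end{lemma}

\begin{proof}
For the first claim put $F=G/G(0)$, so that $F_b=G(0)^{-1}$ when $G$ is monic of degree $b$. Now take $b=d$ and factor $F$ as in the previous proof. The ratio is $q^{-1/2}\sum_s\overline{\xi(s)}\psi(-c(\Lambda)s)$.
\end{proof}

\subsection{Twists of a Galois representation}

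Let $\rho$ be positive of rank $k$, and let the monic polynomial $\mathfrak n\in\Fq[x]$ be its Artin conductor. Put $N_\rho=k(d-1)+\deg\mathfrak n$ and
\[L_n(\rho,\Lambda)=q^{-n/2}\sum_{\deg f=n}\lambda_\rho(f)\Lambda(f^*).\]

\begin{lemma}\label{twisted-fe}
There is $\kappa\in U(1)$, depending only on $\rho$ and $d$, such that for all $\Lambda\in\cF_d^+$ and $0\leq b\leq N_\rho$,
\[L_{N_\rho-b}(\rho,\Lambda)=\kappa\,\epsilon(\Lambda)^k\Lambda(\mathfrak n^*)\,\overline{L_b(\rho,\Lambda)}.\]
\end{lemma}

For trivial $\rho$ this is just the $k$th power of the functional equation \eqref{fe}.

\begin{proof}
By class field theory, $\Lambda$ is a Galois character, unramified away from $\infty$, with Swan conductor $d$ at $\infty$, and sending $\Frob_v$ to $\Lambda(v^*)$ \cite[\S2.1]{twists}. So $\rho\otimes\Lambda$ is totally wildly ramified at $\infty$, with Swan conductor $kd$. Its normalized $L$-function $\sum_nL_n(\rho,\Lambda)z^n$ is then a polynomial, of degree $N_\rho$ by the Euler characteristic formula. Its zeros lie on the unit circle by \cite[Th\'eor\`eme 2]{weilii}. It therefore suffices to treat $b=0$.

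The number $q^{N_\rho/2}L_{N_\rho}(\rho,\Lambda)$ is the global epsilon factor. By the product formula \cite[Th\'eor\`eme 3.2.1.1]{laumon}, it equals $q^k\prod_v\varepsilon_v(\rho\otimes\Lambda)$, with local constants taken relative to $dx$. For $V'$ unramified at $v$, these satisfy
\[\varepsilon_v(V\otimes V')=\varepsilon_v(V)^{\dim V'}\det V'(\Frob_v)^{a_v(V)+\operatorname{ord}_v(dx)\dim V},\]
where $a_v$ is the conductor exponent \cite[\S5.5]{constantes}. Apply this with $V'=\Lambda$ at the finite places and with $V'=\rho$ at $\infty$. The global factor is then $\Lambda(\mathfrak n^*)\varepsilon_\infty(\Lambda)^k$ times a constant depending only on $\rho$ and $d$. The same formula for the trivial representation of rank one shows that $\epsilon(\Lambda)$ is a constant multiple of $\varepsilon_\infty(\Lambda)$. This gives $\kappa$, and $|\kappa|=1$ because the other factors have absolute value one.
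\end{proof}

\subsection{Laurent polynomials}

For a continuous function $G$ on $U(1)^{2k}$ we have $\|G^{[m]}\|\leq\|G\|$, and every Fourier coefficient of $G$ is at most $\|G\|$ in absolute value. Let $V(z)=\prod_{i<j}(1-z_i/z_j)$. It is homogeneous of degree zero, so $(VG)^{[m]}=VG^{[m]}$.

\begin{lemma}\label{division}
If $G$ is a Laurent polynomial in $z_1,\dots,z_{2k}$ with all exponents in $[-d,d]$, then each coefficient of $G$ is $O_k(d^{k(2k-1)}\|VG\|)$.
\end{lemma}

\begin{proof}
If $G_2=(1-z_i/z_j)G_1$ and all exponents are $O_k(d)$, then each coefficient of $G_1$ is a sum of $O_k(d)$ coefficients of $G_2$. Apply this to each of the $k(2k-1)$ factors of $V$.
\end{proof}

\section{Reduction to exponential sums}

In this section we deduce Theorems \ref{main-intervals} and \ref{main-twisted} from Theorem \ref{main-sums}. The case $p=3$ of Theorem \ref{main-twisted} uses Proposition \ref{root-moment} instead.

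\begin{proof}[Proof of Theorem \ref{main-intervals}]
Because the $L$-function of $\rho$ has a pole at $s=1$, there are infinitely many $b$ with $\sum_{\deg f=b}\lambda_\rho(f)\gg q^b$. For such a $b$, apply Theorem \ref{main-sums}(1) with $\gamma=1/k$, $w(f^*)=\lambda_\rho(f)$, and $c=k$. We get an integer $d$ with $eb+1\leq d\leq P\tau b+2$ and an $\alpha\in U$ such that
\[T=\sum_{\deg f=b}\lambda_\rho(f)\,\psi\bigl(k[t^d]\alpha(f^*)^{1/k}\bigr)\]
satisfies $|T|\gg q^{(1-\tau)b}$. Put
\[n=N_\rho-b=kd-b+O(1).\]
Since $k\geq3$ and $1\leq b\leq d-1$, we have $n\geq2d-2\geq d$. In particular $H\gg X^{1/2}$, and $n\to\infty$ with $b$.

Let $\delta(A)$ be the quantity inside the absolute value in the definition of $\Delta_{\lambda_\rho}(n,d)$. By orthogonality,
\[\delta(A)=q^{n/2-d}\sum_{\Lambda\neq1}\overline{\Lambda(A)}L_n(\rho,\Lambda).\]
We can pick out the characters with $c(\Lambda)=1$ by averaging over $q$ neighbouring intervals:
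\[\frac1q\sum_{y\in\Fq}\psi(-y)\,\delta\bigl(A(1+yt^d)\bigr)=q^{n/2-1}\,\E_1\,\overline{\Lambda(A)}L_n(\rho,\Lambda).\]
Take $A=\mathfrak n^*\alpha^k$. By Lemma \ref{twisted-fe} and then Lemma \ref{stationary}, the right side is
\[\kappa\,q^{\frac{n-b}2-1}\sum_{\deg f=b}\lambda_\rho(f)\,\E_1\,\epsilon(\Lambda)^k\,\overline{\Lambda(\alpha^kf^*)}=\kappa\omega\,q^{\frac{n-d-b-1}2}\,T.\]
The left side is at most $\Delta_{\lambda_\rho}(n,d)$ in absolute value. Hence
\begin{equation}\label{basic}
\Delta_{\lambda_\rho}(n,d)\gg H^{1/2}q^{(\frac12-\tau)b}.
\end{equation}

For (1), note that $n-d\leq((k-1)P\tau-1)b+O(1)$. So when $\tau<\frac12$, the last factor in \eqref{basic} is $\gg H^{\eta_1}$.

For (2), we have $n-d=\frac{k-1}kn-\frac bk+O(1)$, so \eqref{basic} can be rewritten as
\[\Delta_{\lambda_\rho}(n,d)\gg X^{\frac{k-1}{2k}}q^{(\frac{k-1}{2k}-\tau)b}.\]
As $n\leq(kP\tau-1)b+O(1)$, the last factor is $\gg X^{\eta_2}$ when $\tau<\frac{k-1}{2k}$. The denominators of $\eta_1$ and $\eta_2$ are positive because $P\tau>e\geq1$.
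\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-intervals}]
Let $p\nmid k$, and suppose that $0<l<k$ and $l\equiv-p^r\bmod k$ for some $r$. There are arbitrarily large $P$ with $lP\equiv-1\bmod k$. For these we may take $e=(lP+1)/k$, and then $\tau\to l/k$ as $P\to\infty$. So \eqref{sqrt} fails if $l<k/2$, and \eqref{piltz} fails too if $l<(k-1)/2$. Taking $l=1$ proves (1) and (2).

For (3), suppose that $k\geq4$ and no such $l$ is less than $(k-1)/2$. Then the fractional part of $p^r/k$ is at most $\frac{k+1}{2k}<\frac23$ for all $r$. Let $B$ be the set of real $y\in[1/p,1]$ such that $p^ry$ lies in $[0,\frac23]+\mathbb Z$ for all $r\geq1$. It is compact, and it has measure zero because it contains no number normal in base $p$. If $p^s\leq k\leq p^{s+1}$, then $p^s/k\in B$. So $k/p^s$ lies in a fixed compact set of measure zero. Covering that set by finitely many intervals of small total length shows that there are $o(p^s)$ such $k$.
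\end{proof}

\begin{proof}[Proof of Theorem \ref{main-twisted}]
It suffices to bound from below one coefficient of $M_a^\pm$ of total degree at least $2N$. If $p=3$, the coefficient of $(z_1z_2z_3)^N$ in $M_1^+$ is the average of $\epsilon(\Lambda)^3$. By Proposition \ref{root-moment}, this is at least $q^{-d/4}$ for infinitely many $d$. So assume $p\neq3$, and let $1\leq b\leq N$.

If $p\equiv2\bmod3$, put $\gamma=1/3$ and consider the monomial $z_1^Nz_2^Nz_3^{N-b}$. By \eqref{fe}, its coefficient is the average of $\chi(a)Y(\chi)$, where $Y=\epsilon^3\overline{L_b}$. If $p\equiv1\bmod3$, so that $k\geq4$, put $\gamma=-1/3$ and consider $z_1^Nz_2^Nz_3^Nz_4^b$. Its coefficient is the average of $\chi(a)Y(\chi)$ with $Y=\epsilon^3L_b$. In both cases the degree is at least $2N$. Call the coefficient $C(a)$.

The restriction of $\chi=(\xi,\Lambda)$ to the subgroup $\Fq^\times(1+\Fq t^d)$ is given by the pair $(\xi,c(\Lambda))$. Average $C(a)$ over a coset of this subgroup against one of its characters. This isolates the $q^{d-1}$ members of the family with a given pair $(\xi,c)$. As the family has at most $q^{d+1}$ members, for each $\alpha\in U$ we get
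\[\max_a|C(a)|\geq q^{-2}\bigl|\E_c\,\overline{\Lambda(\alpha^3)}\,Y(\xi,\Lambda)\bigr|.\]
Insert \eqref{even-coeff} or Lemma \ref{odd}, and apply Lemma \ref{stationary} with $j=3$ and $y=\alpha^3F^{\pm1}$. The result is
\begin{equation}\label{coefficient}
\max_a|C(a)|\gg q^{-\frac{d+b}2}\Bigl|\sum_{F\in\cP_b}w(F)\,\psi\bigl(3c[t^d]\alpha F^\gamma\bigr)\Bigr|.
\end{equation}
Here $w=1$ in the even family, and $w(F)$ is $\xi(F_b)$ or its conjugate in the odd family. We are free to choose $\alpha$ and $c\neq0$, and in the odd family $\xi\neq1$.

In the even family, take $P=p^3$ and $e=(P+1)/3$ if $p\equiv2\bmod3$. Take $P=p$ and $e=(p-1)/3$ otherwise. Then $e\equiv\gamma\bmod P$ and $\tau<\frac12$. For each $b$, Theorem \ref{main-sums}(1) provides $d$ with $b+1\leq d\leq P\tau b+2$ for which \eqref{coefficient} is $\gg q^{-d/2+(1/2-\tau)b}$. So we may take $\eta=(\frac12-\tau)/(P\tau)$.

In the odd family, with $p\geq7$, let $e$ be whichever of $(p\pm1)/3$ is an integer. Then $e\equiv\gamma\bmod p$ and $e+1<p/2$. For each $b$ prime to $p$, Theorem \ref{main-sums}(2) with $d=(e+1)b$ makes \eqref{coefficient} $\gg q^{-d/2+b/2-d/p}$. So we may take $\eta=\frac1{2(e+1)}-\frac1p>0$.
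\end{proof}

\section{Construction of large exponential sums}

We now prove Theorem \ref{main-sums}. Both parts start from the same identity.

\begin{lemma}\label{averaging}
Let $u,F\in U$ and $c\neq0$, and let $e\equiv\gamma\bmod P$. The average of $\psi(c[t^d]u\beta^PF^\gamma)$ over $\beta\in W_d$ equals $\psi(c[t^d]uF^e)$ if
\begin{equation}\label{conditions}
[t^{d-Pj}]\,uF^e=0\qquad\text{for }1\leq j\leq d/P,
\end{equation}
and is zero otherwise.
\end{lemma}

\begin{proof}
Write $\gamma=e+P\gamma'$ with $\gamma'\in\mathbb Z_p$. The substitution $\beta\mapsto\beta F^{-\gamma'}$ permutes $W_d$ and turns $u\beta^PF^\gamma$ into $\beta^PuF^e$. Since $\beta^P=1+\sum_{j\geq1}\beta_j^Pt^{Pj}$, we have
\[[t^d]\,\beta^PuF^e=[t^d]\,uF^e+\sum_{1\leq j\leq d/P}\beta_j^P\,[t^{d-Pj}]\,uF^e.\]
The $\beta_j^P$ are independent and uniformly distributed in $\Fq$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-sums}(1)]
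Put $J=\lceil\tau b\rceil$ and $D=eb+J+1$. As $eb\leq(P-1)J$, we have $D\leq PJ+1$. For $F\in\cP_b$, consider the equations
\[[t^{D-Pj}]\,vF^e=0\qquad(1\leq j\leq D/P)\]
in an unknown polynomial $v$ of degree at most $J$. There are at most $J$ homogeneous linear equations in $J+1$ unknowns, so there is a line of solutions. The space of polynomials of degree at most $J$ contains $(q^{J+1}-1)/(q-1)<2q^J$ lines. Hence there is one nonzero $v$ such that the set $\mathcal Z$ of $F$ for which $v$ is a solution satisfies
\[\sum_{F\in\mathcal Z}w(F)\geq\tfrac12\,q^{-J}\sum_{F\in\cP_b}w(F).\]

After scaling, write $v=t^su$ with $u(0)=1$ and $0\leq s\leq J$. Put $d=D-s$. Then $eb+1\leq d\leq P\tau b+2$, because $e+\tau=P\tau$. Also $\mathcal Z$ is exactly the set of $F\in\cP_b$ satisfying \eqref{conditions}. For all $F\in\cP_b$ we have $\deg(uF^e)\leq J-s+eb=d-1$, so $[t^d]uF^e=0$. By Lemma \ref{averaging},
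\[\frac1{q^d}\sum_{\beta\in W_d}\ \sum_{F\in\cP_b}w(F)\,\psi\bigl(c[t^d]u\beta^PF^\gamma\bigr)=\sum_{F\in\mathcal Z}w(F).\]
So $\alpha=u\beta^P$ has the required property for some $\beta$.
\end{proof}

In part (2) the weight $\xi(F_b)$ is not positive. To compensate we keep the phase $\psi(c[t^d]uF^e)$ in Lemma \ref{averaging}, and arrange for it to depend on $F_b$. This requires solving an inhomogeneous system, which we do by Hermite reduction.

\begin{lemma}\label{hermite}
Let $1\leq e<p$, and let $d=(e+1)b$ be prime to $p$. Let $F\in\cP_b$ be squarefree of degree $b$. Then there is $u\in\cP_b$ with $u_b=1$ that satisfies \eqref{conditions} for $P=p$.
\end{lemma}

\begin{proof}
Define a linear operator on polynomials by $\partial G=tG'-d\cdot G$. It sends $t^i$ to $(i-d)t^i$. So a polynomial of the form $\partial(tG)$ has no constant term, and no term $t^i$ with $i\equiv d\bmod p$.

Start with $B_0=1+F_b^et^d$. Suppose that $0\leq i<e$ and that $B_i$ has degree at most $d$ and is divisible by $F^i$. For any polynomial $v$,
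\[\partial(tvF^{i+1})\equiv(i+1)t^2vF'F^i\pmod{F^{i+1}}.\]
The element $(i+1)t^2F'$ is invertible modulo $F$. So there is $v$ of degree less than $b$ such that $B_{i+1}=B_i-\partial(tvF^{i+1})$ is divisible by $F^{i+1}$. The subtracted term has degree at most $(i+2)b\leq d$.

We end with $B_e=uF^e$, where $\deg u\leq b$. The polynomial $B_e$ agrees with $B_0$ in its constant term and in all degrees congruent to $d$ modulo $p$. This gives $u(0)=1$ and $u_b=1$. It also gives \eqref{conditions}, because $p\nmid d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-sums}(2)]
The hypotheses imply that $p\nmid d$. Let $\mathcal U$ be the affine space of $u\in\cP_b$ with $u_b=1$. For $u\in\mathcal U$ and $F\in\cP_b$ we have $[t^d]uF^e=F_b^e$. Let $\sigma(F)$ be the proportion of $u\in\mathcal U$ satisfying \eqref{conditions}, and for $y\in\Fq^\times$ let $\nu(y)=\sum_{F_b=y}\sigma(F)\geq0$. By Lemma \ref{averaging}, the average of the sum in the theorem over $\alpha=u\beta^p$, with $u\in\mathcal U$ and $\beta\in W_d$, is
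\begin{equation}\label{mellin}
\sum_{y\in\Fq^\times}\xi(y)\,\psi(cy^e)\,\nu(y).
\end{equation}

If $F$ is squarefree of degree $b$, then \eqref{conditions} is a system of at most $d/p$ affine-linear equations on $\mathcal U$, and it is soluble by Lemma \ref{hermite}. So $\sigma(F)\geq q^{-d/p}$. The number of such $F$ in $\cP_b$ is $\frac{q-1}{q+1}(q^b-(-1)^b)$. Hence $\nu(y_0)\gg q^{b-d/p}$ for some $y_0$.

As $1\leq e<q-1$, there is $y_1\in\Fq^\times$ with $y_1^e\neq y_0^e$. Choose $c$ with $\psi(cy_1^e)\neq\psi(cy_0^e)$. These are distinct $p$th roots of unity and $\nu\geq0$, so
\[\bigl|\psi(cy_0^e)\nu(y_0)-\psi(cy_1^e)\nu(y_1)\bigr|\gg\nu(y_0).\]
By Fourier inversion on $\Fq^\times$, the difference on the left is a combination, with bounded coefficients, of the sums \eqref{mellin} with $\xi\neq1$. So one of those sums is $\gg q^{b-d/p}$. It is an average over $\alpha$ of the sum in the theorem, and the bound therefore holds for some $\alpha$.
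\end{proof}

\section{Root number calculation}

By Lemma \ref{stationary}, the average of $\epsilon(\Lambda)^j$ has at most square-root size when $p\nmid j$. We now evaluate the average when $j$ is a power of $p$.

\begin{prop}\label{root-moment}
Let $d$ be odd and divisible by neither $P$ nor $P+1$. Then
\[\frac1{|\cF_d^+|}\sum_{\Lambda\in\cF_d^+}\epsilon(\Lambda)^P=q^{-\lfloor d/(P+1)\rfloor}.\]
\end{prop}

\begin{proof}
We show that $\E_c\,\epsilon(\Lambda)^P$ has this value for each $c\neq0$. Expand one factor $\epsilon(\Lambda)$ by \eqref{even-coeff}, and apply Lemma \ref{stationary} with $j=P-1$ to the others. With $\gamma=1/(1-P)$, this gives
\[\E_c\,\epsilon(\Lambda)^P=q^{1-d}\,T_1,\qquad\text{where}\quad T_i=\sum_{\substack{F\in\cP_{d-1}\\F\equiv1\bmod t^i}}\psi\bigl(-c[t^d]F^\gamma\bigr).\]

Let $F\in\cP_{d-1}$ with $F\equiv1\bmod t^i$, and put $Y=F^\gamma$. Then $Y\equiv1\bmod t^i$, and $Y_i=F_i$ because $\gamma\equiv1\bmod p$. Each $Y_j$ depends only on $F_1,\dots,F_j$. Since $\gamma=1+P\gamma$, we have $F^\gamma=FY^P$. As $F_d=0$ and $P\nmid d$, it follows that
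\begin{equation}\label{phase}
[t^d]F^\gamma=\sum_{i\leq j\leq(d-i)/P}Y_j^PF_{d-Pj}.
\end{equation}

Suppose that $(P+1)i<d$, and put $s=d-Pi$. Then $i<s\leq d-1$ and $(d-i)/P<s$. So no $Y_j$ in \eqref{phase} depends on $F_s$, and $F_s$ enters only through the term $F_i^PF_s$. Summing over $F_s$ removes the terms with $F_i\neq0$. Thus $T_i=T_{i+1}$.

As $P+1\nmid d$, this gives $T_1=T_i$ for $i=\lfloor d/(P+1)\rfloor+1$. For that $i$ the sum \eqref{phase} is empty. So $T_i=q^{d-i}$ and $\E_c\,\epsilon(\Lambda)^P=q^{1-i}$.
\end{proof}

\section{Proof of the theorem on untwisted moments}

\begin{proof}[Proof of Theorem \ref{main-untwisted}]
In this proof all implied constants depend only on $k$. Put $m=PN=P(d-1)$. We compare the parts of degree $m$ in $VM_1^+$ and $VR$.

As $P\leq k$, the coefficient of $(z_1\cdots z_P)^N$ in $(M_1^+)^{[m]}$ is the average of $\epsilon(\Lambda)^P$. By Proposition \ref{root-moment} and Lemma \ref{division},
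\begin{equation}\label{lower}
\bigl\|(VM_1^+)^{[m]}\bigr\|\gg d^{-k(2k-1)}q^{-d/(P+1)}.
\end{equation}

Next we consider $R$. For monic $f$ and $g$, we have $f^*=g^*$ exactly when $f/g$ is a power of $x$. Let $h_r$ be the complete homogeneous symmetric polynomial of degree $r$. Write $z_S^n$ for the tuple $(z_i^n)_{i\in S}$, and $S'$ for the complement of $S$. Then $Z_S=B_SC_S$, where
\[B_S=\sum_{r,r'\geq0}h_r(z_S)\,h_{r'}(z_{S'}^{-1})\,q^{-\frac{r+r'}2},\qquad C_S=\prod_{v\neq x}\ \sum_{r\geq0}h_r(z_S^{\deg v})\,h_r(z_{S'}^{-\deg v})\,q^{-r\deg v},\]
and the product is over monic irreducible $v$.

Multiply the $v$th factor of $C_S$ by $\prod_{i\in S,\,j\in S'}(1-(z_i/qz_j)^{\deg v})$. The result is $1+O(q^{-\frac32\deg v})$ near $U(1)^{2k}$, so the product of these factors converges there and is $O(1)$. We also have
\[\prod_{v\neq x}\bigl(1-(y/q)^{\deg v}\bigr)^{-1}=\frac{1-y/q}{1-y}.\]
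Hence $VC_S$ extends to a continuous function on $U(1)^{2k}$ with $\|VC_S\|\ll1$.

The functions $V$, $C_S$, and $\prod_{i>k}z_i^{-N}\prod_{i\notin S}z_i^N$ are all homogeneous of degree zero. So only the factors $B_S$ affect the degree, and
\begin{equation}\label{upper}
\bigl\|(VR)^{[m]}\bigr\|\ll\max_S\bigl\|B_S^{[m]}\bigr\|\leq\sum_{r\geq0}(m+r+1)^{k-1}(r+1)^{k-1}q^{-\frac m2-r}\ll d^{k-1}q^{1-d}.
\end{equation}
In the last step we used $2(d-1)\leq m\leq kd$.

Since $P+1\geq3$ and $q\geq2$, the bound \eqref{upper} is less than half of \eqref{lower} once $d$ is large in terms of $k$. Therefore
\[\|M_1^+-R\|\gg\|VM_1^+-VR\|\geq\bigl\|(VM_1^+)^{[m]}-(VR)^{[m]}\bigr\|\gg d^{-k(2k-1)}q^{-d/(P+1)}.\qedhere\]
\end{proof}

\begin{thebibliography}{CFKRS05}

\bibitem[AK14]{ak}
J.~C. Andrade and J.~P. Keating.
\newblock Conjectures for the integral moments and ratios of $L$-functions over function fields.
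\newblock {\em Journal of Number Theory}, 142:102--148, 2014.

\bibitem[CFKRS05]{cfkrs}
J.~B. Conrey, D.~W. Farmer, J.~P. Keating, M.~O. Rubinstein, and N.~C. Snaith.
\newblock Integral moments of $L$-functions.
\newblock {\em Proceedings of the London Mathematical Society}, 91:33--104, 2005.

\bibitem[DF97]{df}
R.~D\k{a}browski and B.~Fisher.
\newblock A stationary phase formula for exponential sums over $\mathbb Z/p^m\mathbb Z$ and applications to $GL(3)$-Kloosterman sums.
\newblock {\em Acta Arithmetica}, 80:1--48, 1997.

\bibitem[Del73]{constantes}
P.~Deligne.
\newblock Les constantes des \'equations fonctionnelles des fonctions $L$.
\newblock In {\em Modular Functions of One Variable II}, Lecture Notes in Mathematics 349, pages 501--597. Springer, 1973.

\bibitem[Del80]{weilii}
P.~Deligne.
\newblock La conjecture de Weil: II.
\newblock {\em Publications math\'ematiques de l'I.H.\'E.S.}, 52:137--252, 1980.

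\bibitem[HR95]{hr}
J.~Hoffstein and D.~Ramakrishnan.
\newblock Siegel zeros and cusp forms.
\newblock {\em International Mathematics Research Notices}, 1995(6):279--308, 1995.

\bibitem[Jut84]{jutila}
M.~Jutila.
\newblock On the divisor problem for short intervals.
\newblock {\em Annales Universitatis Turkuensis, Series A I}, 186:23--30, 1984.

\bibitem[Kat13]{katz}
N.~M. Katz.
\newblock Witt vectors and a question of Keating and Rudnick.
\newblock {\em International Mathematics Research Notices}, 2013:3613--3638, 2013.

\bibitem[Laf02]{lafforgue}
L.~Lafforgue.
\newblock Chtoucas de Drinfeld et correspondance de Langlands.
\newblock {\em Inventiones mathematicae}, 147:1--241, 2002.

\bibitem[Lau87]{laumon}
G.~Laumon.
\newblock Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil.
\newblock {\em Publications math\'ematiques de l'I.H.\'E.S.}, 65:131--210, 1987.

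\bibitem[Saw18]{twists}
W.~Sawin.
\newblock The equidistribution of $L$-functions of twists by Witt vector Dirichlet characters over function fields.
\newblock arXiv preprint, 2018.

\bibitem[Saw20]{moments}
W.~Sawin.
\newblock A representation theory approach to integral moments of $L$-functions over function fields.
\newblock {\em Algebra \& Number Theory}, 14, 2020. arXiv:1810.01303.

\bibitem[Saw21]{intervals}
W.~Sawin.
\newblock Square-root cancellation for sums of factorization functions over short intervals in function fields.
\newblock {\em Duke Mathematical Journal}, 170, 2021. arXiv:1809.05137.

\bibitem[Saw22]{wild}
W.~Sawin.
\newblock The size of wild Kloosterman sums in number fields and function fields.
\newblock arXiv:2209.02170, 2022.

\bibitem[SS22]{ss}
W.~Sawin and M.~Shusterman.
\newblock On the Chowla and twin primes conjectures over $\mathbb F_q[T]$.
\newblock {\em Annals of Mathematics}, 196:457--506, 2022.

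\bibitem[Tit86]{titchmarsh}
E.~C. Titchmarsh.
\newblock {\em The Theory of the Riemann Zeta-Function}.
\newblock Second edition, revised by D.~R. Heath-Brown. Oxford University Press, 1986.

\bibitem[You26]{young}
M.~P. Young.
\newblock Remarks on the distribution of Dirichlet $L$-functions along cosets.
\newblock arXiv:2605.07869, 2026.

\end{thebibliography}

\end{document}
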